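# Random sampling and mixing for amenable group actions

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $T=\{T_\gamma\}_{\gamma\in\Gamma}$ be a measure-preserving action of a countable amenable group $\Gamma$ on a standard probability space $(X,\mathcal F,\mu)$. The action has *completely positive entropy* (is *cpe*) when $h(T,P)>0$ for every nontrivial finite partition $P$. A sequence of nonempty finite sets $S_i\subseteq\Gamma$ *spreads* when no $\gamma\neq\mathrm{id}$ lies in infinitely many of the sets $S_iS_i^{-1}$. We give a short, self-contained proof of the following theorem of Rudolph and Weiss, in which $H$ denotes Shannon entropy.

THEOREM 0.1. *If $T$ is cpe, $P$ is a finite partition and the sets $S_i$ spread, then*
$$\lim_{i\to\infty}\frac1{\#S_i}H\Big(\bigvee_{\gamma\in S_i}T_{\gamma^{-1}}(P)\Big)=H(P).$$

The proof compares two random subsets of $\Gamma$. It needs only the chain rule for entropy, martingale convergence and Kolmogorov's zero-one law.

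## 1. Introduction

Our purpose is to derive the uniform mixing of cpe actions directly from the Følner property. For a single transformation, uniform mixing follows from the triviality of the remote past. A general amenable group has no natural past, and the proofs known to us supply one by reducing to $\mathbb Z$. Rudolph and Weiss [13] pass to an orbit-equivalent transformation, using [3]. They show, with the quasi-tilings and the Shannon-McMillan theorem of [12], that suitable conditional entropies survive the passage, and they finish with the relative theory of $K$-automorphisms. Danilenko [4] shortened this considerably by developing entropy on the orbit relation itself. More recently Downarowicz, Oprocha, Więcek and Zhang [6] described the Pinsker algebra as the remote past along an invariant random order of type $\mathbb Z$, from which the theorem follows by the chain rule. Both of these routes still rest on an orbit equivalence with $\mathbb Z$ and on relative entropy theory.

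We use no orbit equivalence, tiling, tower or ergodic theorem, and nothing about actions of $\mathbb Z$. We ask instead how much one learns about the process $(T,P)$ by observing it on a random set of small density. If the sites are chosen independently, complete positivity of entropy forces each site to yield almost $H(P)$. If the set is a union of random right translates of $S$, each site yields at most about $H(\bigvee_{\gamma\in S}T_{\gamma^{-1}}(P))/\#S$. When $S$ is spread, these two random sets have exactly the same law inside a large window. Shearer's inequality then shows that the second is almost as informative as the first, and this gives the theorem.

Several ingredients have earlier sources. Adjoining an independent Bernoulli action is a device of [13]. Lemma 3.2 is a close relative of the disjointness and Pinsker product theorems of Glasner, Thouvenot and Weiss [7] (see also [13, Theorem 4.10]), and, like [7], it exploits conditional independence over the given action. Averaging the chain rule over independent random choices goes back to Kieffer [10]. Theorem 2.4 is in the spirit of the results of Kerr and Li [9] on independence along sets of positive density. Shearer's inequality is from [2], and its use on amenable groups is found in [11] and [5]. The step we have not found in the literature is the comparison in Theorem 2.5, together with the resulting proof. No result of these papers is assumed, apart from the existence of the limit that defines entropy.

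Section 2 states the two estimates and deduces the main theorem from them. Section 3 proves the first, which is the only place where the cpe hypothesis is used. Section 4 proves the second. Section 5 contains an extension and a question.

## 2. Statements of results and proof of main theorem

Amenability of $\Gamma$ provides a Følner sequence, that is, nonempty finite sets $F_i$ such that
$$\frac{\#(EF_i)}{\#F_i}\to1\qquad\text{for every nonempty finite }E\subseteq\Gamma. \tag{1}$$
We fix one. The action $T$ is not assumed to be free or ergodic.

We regard a finite partition $P$ as a function from $X$ to a finite set of labels. For $\gamma\in\Gamma$ and finite $F\subseteq\Gamma$ put
$$P^\gamma=P\circ T_\gamma=T_{\gamma^{-1}}(P),\qquad P^F=\bigvee_{\gamma\in F}P^\gamma,$$
with $P^\emptyset$ the trivial partition. Since $P^{F\gamma}=P^F\circ T_\gamma$, entropies and conditional entropies are unchanged when all the index sets are translated on the right. In particular $H(P^{F\gamma})=H(P^F)$. The entropy of the process is
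$$h(T,P)=\lim_{i\to\infty}\frac{H(P^{F_i})}{\#F_i}.$$

We use freely the chain rule $H(Q\vee R)=H(R)+H(Q|R)$, its conditional form, and the fact that further conditioning does not increase entropy. We also use the martingale theorem in the following form: if $Q$ is finite and the $\sigma$-algebras $\mathcal A_n$ increase or decrease to $\mathcal A$, then $H(Q|\mathcal A_n)\to H(Q|\mathcal A)$.

*Definition* 2.1. For finite $K\subseteq\Gamma$, a set $S$ is *$K$-spread* if $s's^{-1}\notin K$ whenever $s,s'\in S$ are distinct.

We will prove the theorem in the following form, which is Theorem 2.3 of [13].

THEOREM 2.2. *Let $T$ be cpe, $P$ a finite partition and $\varepsilon>0$. There is a finite $K\subseteq\Gamma$ such that every nonempty finite $K$-spread set $S$ satisfies*
$$H(P)-\varepsilon<\frac{H(P^S)}{\#S}\le H(P).$$

If the sets $S_i$ spread and $K$ is finite, then $S_i$ is $K$-spread for all large $i$. So Theorem 2.2 implies Theorem 0.1.

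*Definition* 2.3. For $0<t<1$, a *$t$-random subset* of a countable set contains each point with probability $t$, independently of the other points. With $P$ fixed and $F\subseteq\Gamma$ finite, put
$$H_t(F)=\mathbb E\,H(P^V),\qquad V\text{ a $t$-random subset of }F.$$
Here $H(P^V)$ is computed on $X$ for each value of $V$ and then averaged. Note that $H_t(F\gamma)=H_t(F)$.

Subadditivity gives $H_t(F)\le t\,\#F\,H(P)$. The first estimate says that for cpe actions this is almost an equality at small densities, uniformly in $F$.

THEOREM 2.4. *Let $T$ be cpe, $P$ a finite partition and $\varepsilon>0$. There are arbitrarily small $t>0$ such that*
$$H_t(F)\ge t\,\#F\,\big(H(P)-\varepsilon\big)\qquad\text{for all finite }F\subseteq\Gamma.$$

The second estimate holds for every action.

THEOREM 2.5. *Let $P$ be a finite partition and $0<t<1$. If $F$ and $S$ are nonempty finite sets and $S$ is $FF^{-1}$-spread, then*
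$$h(T,P)\le\frac{t}{1-t}\cdot\frac{H(P^S)}{\#S}+\frac{H(P^F)-H_t(F)}{\#F}.$$

*Proof of Theorem* 2.2. The upper bound is subadditivity. For the lower bound, use Theorem 2.4 with $\varepsilon/3$ to choose $t\in(0,1)$, taking it so small that $tH(P)<\varepsilon/3$. Then choose $F$ from the Følner sequence with
$$\frac{H(P^F)}{\#F}\le h(T,P)+\frac{t\varepsilon}3,$$
and set $K=FF^{-1}$. If $S$ is $K$-spread, Theorem 2.5 gives
$$\frac t{1-t}\cdot\frac{H(P^S)}{\#S}\ \ge\ \frac{H_t(F)}{\#F}-\frac{t\varepsilon}3\ \ge\ t\Big(H(P)-\frac{2\varepsilon}3\Big).$$
Hence $H(P^S)/\#S\ge(1-t)(H(P)-2\varepsilon/3)>H(P)-\varepsilon$. □

## 3. Sparse samples and proof of Theorem 2.4

A sparse sample of the process has small entropy. Whatever can be read from arbitrarily sparse samples should therefore have entropy zero. To make this precise we need one standard inequality.

LEMMA 3.1. *For any action $T$ of $\Gamma$, finite partitions $Q,R$ and nonempty finite $E\subseteq\Gamma$,*
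$$h(T,Q)\le H(R)+H(Q|R^E).$$

*Proof.* We have
$$H(Q^{F_i})\le H(R^{EF_i})+\sum_{\gamma\in F_i}H(Q^\gamma|R^{E\gamma})\le\#(EF_i)\,H(R)+\#F_i\,H(Q|R^E).$$
Divide by $\#F_i$ and use (1). □

Put $t_n=2^{-n}$ for $n\ge1$. Let $(\Omega,\nu)$ be the space of sequences $\omega=(V_1,V_2,\dots)$ of independent random subsets of $\Gamma$, where $V_n$ is $t_n$-random. The group acts on $(X\times\Omega,\mu\times\nu)$, preserving the measure, by
$$\hat T_\gamma\big(x,(V_n)_n\big)=\big(T_\gamma x,(V_n\gamma^{-1})_n\big).$$
We regard $P$ also as a partition of $X\times\Omega$. Let $*$ be a new label and define
$$Y_n(x,\omega)=\begin{cases}P(x)&\text{if }\mathrm{id}\in V_n,\\ *&\text{otherwise.}\end{cases}$$
Thus $Y_n^\gamma=Y_n\circ\hat T_\gamma$ shows the label $P^\gamma$ if $\gamma\in V_n$, and shows $*$ if not. Since
$$H(Y_n)=-t_n\log t_n-(1-t_n)\log(1-t_n)+t_nH(P)=O(n2^{-n}),$$
the series $\sum_nH(Y_n)$ converges.

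Let $\mathcal G_n$ be the $\sigma$-algebra (not completed) generated by all $Y_m^\gamma$ with $m\ge n$ and $\gamma\in\Gamma$. These algebras decrease to $\mathcal G_\infty=\bigcap_n\mathcal G_n$.

LEMMA 3.2. *Each $A\in\mathcal G_\infty$ agrees up to a null set with a set $B\times\Omega$ such that $h(T,\{B,X\setminus B\})=0$.*

*Proof.* For every $n$ we have $A\in\mathcal G_n\subseteq\mathcal F\otimes\sigma(V_n,V_{n+1},\dots)$. So each section $A_x=\{\omega:(x,\omega)\in A\}$ is a tail event of the independent sequence $(V_n)$. By Kolmogorov's zero-one law, $\nu(A_x)$ is $0$ or $1$. By Fubini's theorem, $A$ agrees up to a null set with $B\times\Omega$, where $B=\{x:\nu(A_x)=1\}$. Writing $Q=\{A,A^c\}$, we therefore have $h(T,\{B,X\setminus B\})=h(\hat T,Q)$.

Fix $n$, and apply Lemma 3.1 to $\hat T$ with $R=Y_n\vee\dots\vee Y_N$:
$$h(\hat T,Q)\le\sum_{m\ge n}H(Y_m)+H\big(Q\,\big|\,(Y_n\vee\dots\vee Y_N)^E\big).$$
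As $N\to\infty$ and $E$ increases to $\Gamma$, the last term tends to $H(Q|\mathcal G_n)=0$. Letting $n\to\infty$ now gives $h(\hat T,Q)=0$. □

*Proof of Theorem* 2.4. Since $T$ is cpe, Lemma 3.2 shows that every set in $\mathcal G_\infty$ has measure $0$ or $1$. Hence
$$H(P|\mathcal G_n)\to H(P|\mathcal G_\infty)=H(P),$$
and it suffices to prove that for every $n$ and every finite $F$,
$$H_{t_n}(F)\ge t_n\,\#F\,H(P|\mathcal G_n). \tag{2}$$

Order $F$ in any way, and let $F_{<\gamma}$ be the set of predecessors of $\gamma$ in $F$. For each value of $V_n$ the chain rule on $X$ gives
$$H(P^{V_n\cap F})=\sum_{\gamma\in F}\mathbf 1_{\{\gamma\in V_n\}}\,H\big(P^\gamma\,\big|\,P^{V_n\cap F_{<\gamma}}\big).$$
The two factors in each term are independent, because $\gamma\notin F_{<\gamma}$. The first has mean $t_n$. To find the mean of the second, note that $Y_n^{F_{<\gamma}}$ records exactly the set $V_n\cap F_{<\gamma}$ and the labels of $P$ along it, and that $V_n$ is independent of $x$. Thus
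$$\mathbb E\,H\big(P^\gamma\,\big|\,P^{V_n\cap F_{<\gamma}}\big)=H\big(P^\gamma\,\big|\,Y_n^{F_{<\gamma}}\big)=H\big(P\,\big|\,Y_n^{F_{<\gamma}\gamma^{-1}}\big)\ge H(P|\mathcal G_n).$$
Summing over $\gamma\in F$ proves (2). □

## 4. Random translates of spread sets and proof of Theorem 2.5

We first prove the case of Shearer's inequality that we need.

LEMMA 4.1. *For finite partitions $P,R$ and nonempty finite sets $D,F\subseteq\Gamma$,*
$$H(P^D|R)\le\frac1{\#F}\sum_{g\in F^{-1}D}H(P^{Fg}|R).$$

*Proof.* Order $D$ and put $a_\gamma=H(P^\gamma|P^{D_{<\gamma}}\vee R)$, so that $\sum_{\gamma\in D}a_\gamma=H(P^D|R)$. Expanding by the chain rule in the same order, and then enlarging each conditioning partition, we get
$$H(P^{Fg}|R)\ge H(P^{Fg\cap D}|R)\ge\sum_{\gamma\in Fg\cap D}a_\gamma.$$
Sum over $g\in F^{-1}D$. Each $\gamma\in D$ is counted exactly $\#F$ times, once for each $g\in F^{-1}\gamma$. □

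*Proof of Theorem* 2.5. Let $k=\#S$, and define $u\in(0,1)$ by $(1-u)^k=1-t$. Then $1/(1-t)\ge(1+u)^k\ge1+ku$, so
$$u\le\frac1k\cdot\frac t{1-t}. \tag{3}$$
Let $D$ be a nonempty finite subset of $\Gamma$, let $C$ be a $u$-random subset of $S^{-1}FF^{-1}D$, and put
$$W=SC=\bigcup_{c\in C}Sc.$$

We claim that *for each $g\in F^{-1}D$, the set $W\cap Fg$ is a $t$-random subset of $Fg$.* A point $\gamma\in Fg$ lies in $W$ exactly when $C$ meets the $k$-point set $S^{-1}\gamma\subseteq S^{-1}FF^{-1}D$. This has probability $1-(1-u)^k=t$. Suppose that $s^{-1}\gamma=s'^{-1}\gamma'$ with $s,s'\in S$ and $\gamma,\gamma'\in Fg$. Then $s's^{-1}=\gamma'\gamma^{-1}\in FF^{-1}$. As $S$ is $FF^{-1}$-spread, this forces $s=s'$ and $\gamma=\gamma'$. So the sets $S^{-1}\gamma$, $\gamma\in Fg$, are disjoint, and the events $\{\gamma\in W\}$ are independent. This proves the claim.

For each value of $C$ we have $H(P^W)\le\sum_{c\in C}H(P^{Sc})=\#C\,H(P^S)$, and
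$$H(P^{Fg}|P^W)\le H(P^{Fg}|P^{W\cap Fg})=H(P^F)-H(P^{W\cap Fg}).$$
Lemma 4.1 with $R=P^W$ therefore gives
$$\begin{aligned}H(P^D)&\le H(P^W)+H(P^D|P^W)\\ &\le\#C\,H(P^S)+\frac1{\#F}\sum_{g\in F^{-1}D}\Big(H(P^F)-H(P^{W\cap Fg})\Big).\end{aligned}$$
Take expectations. By the claim, $\mathbb E\,H(P^{W\cap Fg})=H_t(Fg)=H_t(F)$, and so
$$H(P^D)\le\#(S^{-1}FF^{-1}D)\;u\,H(P^S)+\#(F^{-1}D)\,\frac{H(P^F)-H_t(F)}{\#F}.$$
Keeping $S$ and $F$ fixed, divide by $\#D$ and let $D$ run through the Følner sequence. By (1),
$$h(T,P)\le u\,H(P^S)+\frac{H(P^F)-H_t(F)}{\#F},$$
and (3) finishes the proof. □

This completes the proofs of Theorems 2.2 and 0.1.

## 5. Final comments

The argument gives information about actions that are not cpe. Let $\Pi$ be the Pinsker algebra of $T$, generated by the finite partitions $Q$ with $h(T,Q)=0$. Lemma 3.2 places $\mathcal G_\infty$ inside $\Pi$, modulo null sets, so $\lim_nH(P|\mathcal G_n)\ge H(P|\Pi)$. By (2), Theorem 2.4 then holds for every action with $H(P|\Pi)$ in place of $H(P)$. The deduction in Section 2 is unchanged, and shows that
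$$\liminf_{i\to\infty}\frac{H(P^{S_i})}{\#S_i}\ge H(P|\Pi)$$
whenever the $S_i$ spread. On the other hand, our method says nothing about the invariance of conditional entropy under orbit equivalence [13, Theorem 2.6], which has uses well beyond the mixing theorem.

We close with a question. Amenability entered our estimates only through (1), in Lemma 3.1 and at the end of the proof of Theorem 2.5. Beyond amenable groups, ordinary mixing is known to follow from completely positive sofic entropy (Hayes [8]) and, for free actions, from completely positive outer Rokhlin entropy (Seward [14]). Uniform mixing does not imply completely positive sofic entropy (Bowen [1, §11.4]). Can random translates of a spread set be used to obtain the conclusion of Theorem 0.1 under the hypothesis of Hayes or of Seward?
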